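\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Constant loops and good groups]{Constant Loops and the Heights at which a Finite Group is Good}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N22; Secondary 55R35, 55N34, 20D15}

\begin{abstract}
A finite group is good at height $n$ if the Morava K-theory $K(n)$ of its classifying space vanishes in odd degrees. We show that this property depends on $n\geq 2$: for each odd prime $p$ there is a finite $p$-group that is good at height two and at no greater height. The group is found through the groupoid of constant loops, on which quasi-elliptic cohomology is built. We also prove that, at height two, goodness is preserved by a general kind of central product.
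\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. A finite group $G$ is \emph{good at height $n$} if the Morava K-theory $K(n)^*(BG)$ is concentrated in even degrees. In that case the Morava E-theory of $BG$ is a free module, and it embeds in the ring of generalized characters of Hopkins, Kuhn and Ravenel \cite{HKR}. It was conjectured that every finite group is good at every height. Kriz \cite{Kri} disproved this, and Kriz and Lee \cite{KL} showed that for odd $p$ the Sylow $p$-subgroup of $GL_4(\F_p)$ is good at no height $n\geq 2$.

Every finite group is good at height one, and the heights at which a given group is good form an initial segment of the positive integers. Goodness at infinitely many heights is equivalent to the evenness and Landweber flatness of Brown--Peterson cohomology; see \cite{RWY} and Proposition 3.22, \cite{BS17}. These results leave a basic question open: \emph{does goodness depend on the height at all, once $n\geq 2$?}

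The known examples do not decide it. The groups of Kriz and Lee fail already at height two. Iterated wreath products of cyclic groups \cite{HKR,Hun}, the groups of order $32$ \cite{Sch32} and the groups in \cite{Bak} are good at every height. We know of no group in the literature that has been shown to behave differently at two heights $n\geq 2$. Since two is the height of a supersingular elliptic curve, the question asks whether every failure of evenness is already visible to elliptic cohomology. In this paper we show that it is not.

\subsection{Constant loops}

Constant loops underlie the construction of quasi-elliptic cohomology in \cite{Huan}. There an elliptic theory of the orbifold $\pt/\!\!/G$ is replaced by the K-theory of its constant loops:
\begin{equation}\label{qell}
QEll^0_G(\pt)\cong\prod_{g\in G_{conj}}R\Lambda_G(g),\qquad
\Lambda_G(g)=C_G(g)\times\mathbb{R}/\langle(g,-1)\rangle .
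\end{equation}
Each factor is then computed by sorting representations according to the action of the central element $g$. By Lemma 3.1, \cite{Huan}, it is a free $\mathbb{Z}[q^{\pm}]$-module with a basis indexed by the irreducible representations of $C_G(g)$.

Both steps have analogues one height further up. The constant loops of $G$ relate its height three theory to the height two theory of its centralizers. This is due to Stapleton \cite{Sta}, and it underlies the theorem of Barthel and Stapleton \cite{BS16} that centralizers in good groups are good. That theorem loses one height. So it suffices to build a group which is good at height two while its groupoid of constant loops is not. To build it, we decompose the height two theory according to the action of a central subgroup.

\subsection{Central products}

Let $G_1,\dots,G_N$ be finite groups with central subgroups $Z_i\subseteq G_i$ of order $p$, and let $A=\prod_i Z_i$. For a homomorphism $\phi$ from $A$ to a finite abelian $p$-group $Z$, put
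\begin{equation}\label{cp}
G_\phi=\Big(\prod_iG_i\times Z\Big)\Big/\{(a,\phi(a)^{-1})\mid a\in A\}.
\end{equation}
The ordinary central product is the case in which $\phi$ maps each $Z_i$ isomorphically onto $Z$. In general any pattern of relations among the $Z_i$ is allowed.

\begin{theorem}\label{introcp}
If all the groups $G_i$ and $G_i/Z_i$ are good at height two, then so is $G_\phi$, for every $\phi$.
\end{theorem}

Theorem \ref{cpthm} gives an explicit splitting. The closest earlier work is that of Schuster and Yagita \cite{SY} on extraspecial $2$-groups, and Schuster's adaptation of the Rothenberg--Steenrod spectral sequence to central products \cite{SchH}. Our proof is modelled on the permutation module criterion of Kriz \cite{Kri}, with a central subgroup of order $p$ in the place of a quotient of order $p$. This exchange is possible because the Cartier dual of a one-dimensional formal group of height two is again one-dimensional. It is an elementary instance of the duality in \cite{HL}, which we do not need.

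\subsection{Dependence on the height}

Passing to constant loops turns the relations imposed on the center of $G_\phi$ into linear equations that cut out a subgroup. Theorem \ref{introcp} allows arbitrary relations, so many subgroups can be reached in this way. We deduce the following.

\begin{theorem}\label{introcent}
Let $p$ be any prime. Suppose that the class of finite $p$-groups that are good at height two is closed under taking centralizers of elements. Then every finite $p$-group is good at height two.
\end{theorem}

Together with the theorem of Kriz and Lee, this gives our main result.

\begin{theorem}\label{intromain}
Let $p$ be an odd prime. There is a finite $p$-group $G$ such that
\[
K(n)^{odd}(BG)=0\quad\text{if and only if}\quad n\leq 2.
\]
Moreover, $G$ has an element whose centralizer is not good at height two.
\end{theorem}

In particular, the loss of one height in the theorem of Barthel and Stapleton cannot be avoided. The proof has two cases, and we do not determine which of them supplies the group.

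\section{Good groups and constant loops}\label{sgood}

Section \ref{sfacts} collects the known results that we use. Section \ref{sloops} compares adjacent heights by means of constant loops.

\subsection{Good groups}\label{sfacts}

Let $E_n$ be the Morava E-theory of the Honda formal group of height $n$. It is an even periodic $E_\infty$-ring with
\[
\pi_0E_n=W(\F_{p^n})[\![u_1,\dots,u_{n-1}]\!].
\]
Let $\m$ be the maximal ideal of this ring. The spectrum $E_n/\m$ is a finite wedge of even suspensions of $K(n)$. We write $C_p$ for the cyclic group of order $p$.

\begin{definition}
A finite group $G$ is \emph{good at height $n$} if $K(n)^{odd}(BG)=0$.
\end{definition}

The condition is weaker than the one called good in \cite{HKR}. A retract of a group that is good at height $n$ is good at height $n$. We need the following five facts.

\begin{enumerate}
\item[(F1)] For finite $G$, the space $K(n)_*(BG)$ is finite-dimensional over $K(n)_*$ \cite{Rav}. For a space $S$, the following are equivalent: $K(n)_*(S)$ is finite-dimensional and even; $L_{K(n)}(E_n\wedge S_+)$ is a finite sum of copies of $E_n$; $E_n^*(S)$ is finitely generated, free and even. The ranks then agree. See Section 8, \cite{HS}.

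\item[(F2)] Finite abelian groups and the Sylow $p$-subgroups of symmetric groups are good at every height \cite{HKR,Hun}. So are the groups of order $p^3$ \cite{TY}.

\item[(F3)] If a $p$-group $G$ is good at height $n$, then $E_n^0(BG)$ embeds in a ring of functions on the conjugacy classes of commuting $n$-tuples in $G$. The embedding is equivariant for the automorphisms of $G$, and the rank of $E_n^0(BG)$ is the number of these classes. This follows from Theorem C, \cite{HKR}.

\item[(F4)] $K(2)_*K(C_p,2)$ is even of dimension $p$ \cite{RW}.

\item[(F5)] For odd $p$, the Sylow $p$-subgroup of $GL_4(\F_p)$ is not good at height two \cite{Kri,KL}.
\end{enumerate}

\subsection{Constant loops and change of height}\label{sloops}

Let $G$ be a finite $p$-group. If we forget the rotations in the groupoid of constant loops of $\pt/\!\!/G$, we obtain the inertia groupoid $\coprod_{g\in G_{conj}}\pt/\!\!/C_G(g)$. The analogue of (\ref{qell}) at a general height is the following. The isomorphism is the main theorem of \cite{Sta}, and faithful flatness is proved in Section 2.2, \cite{SS}.

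\begin{theorem}\label{stapleton}
Let $n\geq1$ and $L=L_{K(n)}E_{n+1}$. There is a faithfully flat $L^0$-algebra $C$ such that, for every finite $p$-group $G$,
\[
C\otimes_{E_{n+1}^0}E_{n+1}^*(BG)\cong\prod_{g\in G_{conj}}C\otimes_{L^0}L^*(BC_G(g))
\]
as graded $C$-modules.
\end{theorem}

The next statement is the argument of \cite{BS16} at a fixed height. We include the proof.

\begin{proposition}\label{shift}
If a finite $p$-group $G$ is good at height $n+1\geq 2$, then $C_G(g)$ is good at height $n$ for every $g\in G$. In particular $G$ is good at height $n$.
\end{proposition}

\begin{proof}
By (F1), the left side of the isomorphism in Theorem \ref{stapleton} is free and even. By faithful flatness, $L^*(BC_G(g))$ is even and flat over $L^*$. The sequence $p,u_1,\dots,u_{n-1}$ is regular in $L^0$, hence on every flat module. Therefore the cohomology of $BC_G(g)$ with coefficients in $L/(p,u_1,\dots,u_{n-1})$ is even.

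This quotient is a $K(n)$-local ring spectrum whose homotopy is an even graded field. By \cite{HSm} it is a wedge of suspensions of $K(n)$, and the suspensions are even. So $K(n)^*(BC_G(g))$ is even. The last assertion is the case $g=1$.
\end{proof}

We will apply Proposition \ref{shift} to iterated constant loops, in the following form.

\begin{lemma}\label{first}
Let $G$ be a finite $p$-group that is good at height two. Let $g_1,\dots,g_r$ be commuting elements of $G$, and put $G^{(j)}=C_G(g_1,\dots,g_j)$, with $G^{(0)}=G$. Suppose that $G^{(r)}$ has a retract that is not good at height two. Then for some $j<r$ the following hold.

(i) $G^{(j)}$ is good at height two, and the centralizer of $g_{j+1}$ in $G^{(j)}$ is not.

(ii) $G^{(j)}$ is good at height $n$ if and only if $n\leq 2$.
\end{lemma}

\begin{proof}
The group $G^{(0)}$ is good at height two and $G^{(r)}$ is not. Let $j$ be the largest index for which $G^{(j)}$ is good at height two. We have $g_{j+1}\in G^{(j)}$, and its centralizer there is $G^{(j+1)}$. This proves (i).

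By Proposition \ref{shift}, $G^{(j)}$ is not good at height three. The last assertion of that proposition then gives (ii).
\end{proof}

\section{Central products at height two}\label{scp}

For the rest of the paper $E=E_2$ and $E_0=\pi_0E$. We work with $K(2)$-local $E$-modules, and all tensor products of spectra are $K(2)$-localized. For a space $S$, put
\[
E[S]=L_{K(2)}(E\wedge S_+).
\]
The functor $E[-]$ is symmetric monoidal and preserves homotopy colimits.

For a finite abelian group $A$, the bar construction $BA$ is a topological abelian group. So $E[BA]$ is a commutative $E$-algebra with an augmentation to $E$. If $A$ is central in $G$, then $BA$ acts on $BG$ with homotopy orbit space $B(G/A)$. Hence $E[BG]$ is an $E[BA]$-module, and
\begin{equation}\label{orbits}
E[BG]\otimes_{E[BA]}E\simeq E[B(G/A)].
\end{equation}

In Section \ref{sring} we describe the ring $R=E[BC_p]$. In Section \ref{smod} we split certain $R$-modules, and in Section \ref{scpthm} we prove Theorem \ref{introcp}.

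\subsection{Preliminary: the Pontryagin ring of $BC_p$}\label{sring}

Put $R_0=\pi_0R$. We regard $E_0$ as an $R_0$-module through the augmentation.

\begin{lemma}\label{ring}
There is an isomorphism $R_0\cong E_0[\![\xi]\!]/(\xi f(\xi))$ with the following properties.

(i) The element $\xi$ generates the augmentation ideal, and $f(0)=p$.

(ii) The annihilator of $\xi$ is $(f)$, which is isomorphic to $E_0$. The annihilator of $f$ is $(\xi)$.

(iii) The ring $D=R_0/(f)$ is regular local of dimension two. It is free of rank $p^2-1$ over $E_0$, and $D/\xi D=E_0/p$.
\end{lemma}

\begin{proof}
Let $\G$ be the formal group of $E$, viewed as a $p$-divisible group of dimension one and height two. The Hopf algebra $E^0(BC_p)$ is the ring of functions on $\G[p]$, and $R_0$ is its linear dual. So $R_0$ is the ring of functions on $\G^\vee[p]$, where $\G^\vee$ is the Cartier dual of $\G$.

The dimensions of a $p$-divisible group and its dual add up to the height; see Section 2, \cite{Tate}. So $\G^\vee$ has dimension one. It is also connected. Otherwise the special fibre of $\G$ would contain a nonzero multiplicative $p$-divisible group, necessarily of dimension and height one. The quotient would be connected of dimension zero, hence trivial, contradicting the height of $\G$.

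By Section 2, \cite{Tate}, it follows that $\G^\vee$ is a one-dimensional formal group of height two over $E_0$. Choose a coordinate $\xi$ and write its $p$-series as $\xi f(\xi)$. This gives the isomorphism and (i). Part (ii) holds because $E_0[\![\xi]\!]$ is a domain.

The Weierstrass preparation theorem shows that $D$ is free of rank $p^2-1$ over $E_0$, so $D$ has dimension two. Since $f(0)=p$, we have $D/\xi D=E_0/p$, and the maximal ideal of $D$ is generated by $u_1$ and $\xi$. This proves (iii).
\end{proof}

\begin{remark}
This is where height two is used. At height $n$ the Cartier dual has dimension $n-1$, and for $n\geq3$ the Pontryagin ring is not generated by one element.
\end{remark}

\subsection{Modules over $R$}\label{smod}

We first treat homotopy groups and then spectra.

\begin{lemma}\label{algebra}
Let $M_0$ be an $R_0$-module such that $M_0$ and $M_0/\xi M_0$ are finitely generated and free over $E_0$. Then $M_0\cong R_0^a\oplus E_0^b$ for some $a,b\geq0$.
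\end{lemma}

\begin{proof}
The module $\xi M_0$ is an $E_0$-linear summand of $M_0$, so it is free over $E_0$. It is killed by $f$. Thus it is a $D$-module on which $p,u_1$ is a regular sequence. By the Auslander--Buchsbaum formula, $\xi M_0\cong D^a$ for some $a$. Hence $\xi M_0/\xi^2M_0\cong(E_0/p)^a$.

Multiplication by $\xi$ gives a surjection
\[
\mu:M_0/\xi M_0\longrightarrow \xi M_0/\xi^2M_0\cong (E_0/p)^a.
\]
Lift $\mu$ to an $E_0$-linear map with target $E_0^a$. The lift is surjective by Nakayama's lemma, so it splits. Therefore $M_0/\xi M_0$ has a basis $\bar m_1,\dots,\bar m_{a+b}$ with $\mu(\bar m_i)=0$ for $i>a$.

Choose representatives $m_i\in M_0$. For $i>a$ we have $\xi m_i=\xi^2m_i'$ for some $m_i'$. After replacing $m_i$ by $m_i-\xi m_i'$, we may assume that $\xi m_i=0$.

The $m_i$ generate $M_0$ over the local ring $R_0$, so they define a surjection $R_0^a\oplus E_0^b\to M_0$. The target has $E_0$-rank
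\[
(p^2-1)a+(a+b)=p^2a+b,
\]
which is the rank of the source. So the surjection is an isomorphism.
\end{proof}

\begin{lemma}\label{realize}
Let $M$ be an $R$-module with $\pi_1M=0$ and $\pi_0M\cong R_0^a\oplus E_0^b$. Then $M\simeq R^{\oplus a}\oplus E^{\oplus b}$ as $R$-modules.
\end{lemma}

\begin{proof}
Any $R_0$-linear map $R_0\to\pi_0M$ is induced by an $R$-module map $R\to M$. It suffices to prove the same for $R_0$-linear maps $E_0\to\pi_0M$.

By Lemma \ref{ring}, $E_0$ has the free resolution
\[
\cdots\xrightarrow{\ \xi\ }R_0\xrightarrow{\ f\ }R_0\xrightarrow{\ \xi\ }R_0\longrightarrow E_0.
\]
So for odd $s$ and any $R_0$-module $N_0$, the group $\Ext^s_{R_0}(E_0,N_0)$ is the kernel of $f$ on $N_0$ modulo $\xi N_0$. It vanishes for $N_0=R_0$ by Lemma \ref{ring}(ii). It vanishes for $N_0=E_0$ because $f$ acts there as $p$.

Consequently the universal coefficient spectral sequence
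\[
\Ext^{*}_{R_*}(E_*,\pi_*M)\Longrightarrow\pi_*\Hom_R(E,M)
\]
of Chapter IV, \cite{EKMM}, is concentrated in even total degrees. It collapses, and its edge homomorphism to $\Hom_{R_0}(E_0,\pi_0M)$ is surjective.
\end{proof}

\begin{proposition}\label{split}
Let $G$ be a finite group with a central subgroup $C_p$. If $G$ and $G/C_p$ are good at height two, then
\[
E[BG]\simeq R^{\oplus a}\oplus E^{\oplus b}
\]
as $R$-modules, for some $a,b\geq0$.
\end{proposition}

\begin{proof}
Let $R/\xi$ be the cofibre of multiplication by $\xi$ on $R$. By Lemma \ref{ring}, both $\pi_0(R/\xi)$ and $\pi_1(R/\xi)$ are isomorphic to $E_0$ as $R_0$-modules. The augmentation extends to a map $R/\xi\to E$, which is an isomorphism on even homotopy groups. Its fibre therefore has $\pi_0=0$ and $\pi_1\cong E_0$. By Lemma \ref{realize} the fibre is $\Sigma E$. So there is a cofibre sequence of $R$-modules
\begin{equation}\label{gysin}
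\Sigma E\longrightarrow R/\xi\longrightarrow E.
\end{equation}

Put $M=E[BG]$ and $F=E[B(G/C_p)]$, and let $M_0$ and $F_0$ be their zeroth homotopy groups. By (F1), $M$ and $F$ are finite sums of copies of $E$. Tensoring (\ref{gysin}) with $M$ over $R$ and using (\ref{orbits}), we obtain a cofibre sequence
\[
\Sigma F\longrightarrow M/\xi\longrightarrow F.
\]
Let $\iota:M_0/\xi M_0\to F_0$ be the effect of the second map on $\pi_0$.

Now tensor this sequence over $E$ with $E/\m$. On $\pi_0$ the second map becomes the reduction of $\iota$ modulo $\m$, and $\pi_0(\Sigma F\otimes_EE/\m)=0$. So $\iota$ is injective modulo $\m$.

Choose a surjection $E_0^r\to M_0/\xi M_0$ that is bijective modulo $\m$. Its composite with $\iota$ is a map of finitely generated free $E_0$-modules that is injective modulo $\m$, and hence injective. Therefore $M_0/\xi M_0\cong E_0^r$ is free. Lemmas \ref{algebra} and \ref{realize} finish the proof.
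\end{proof}

\begin{example}[The Heisenberg group]\label{heis}
Let $H$ be the set $\F_p^3$ with the multiplication
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
Its center has order $p$, with quotient $C_p\times C_p$. By (F2), Proposition \ref{split} applies.

There are $p^4+p^3-p$ conjugacy classes of commuting pairs in $H$. So (F3) gives $p^2a+b=p^4+p^3-p$. Since $E\otimes_RE\simeq E[K(C_p,2)]$, (\ref{orbits}) and (F4) give $a+pb=p^4$. Hence
\[
E[BH]\simeq R^{\oplus p^2}\oplus E^{\oplus(p^3-p)}.
\]
\end{example}

\subsection{The splitting of a central product}\label{scpthm}

Let $G_i$, $Z_i$, $A$, $\phi$ and $G_\phi$ be as in (\ref{cp}). For $J\subseteq\{1,\dots,N\}$, let $A_J=\prod_{i\in J}Z_i$, and let $\phi_J:A_J\to Z$ be the restriction of $\phi$.

\begin{theorem}\label{cpthm}
Suppose that every $G_i$ and every $G_i/Z_i$ is good at height two. Let $a_i,b_i$ be the numbers given by Proposition \ref{split}, and put
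\[
c_J=\prod_{i\notin J}a_i\prod_{i\in J}b_i.
\]
Then
\[
E[BG_\phi]\simeq\bigoplus_{J}E\big[B(\coker\phi_J)\times K(\ker\phi_J,2)\big]^{\oplus c_J}.
\]
In particular $G_\phi$ is good at height two, and the dimension of $K(2)^*(BG_\phi)$ is
\[
\sum_Jc_J\,|\coker\phi_J|^2\,|\ker\phi_J|.
\]
\end{theorem}

\begin{proof}
Applying (\ref{orbits}) to the central subgroup in (\ref{cp}) gives
\begin{equation}\label{basechange}
E[BG_\phi]\simeq\Big(\bigotimes_{i}E[BG_i]\Big)\otimes_{E[BA]}E[BZ],
\end{equation}
where the first tensor product is taken over $E$.

By Proposition \ref{split}, each $E[BG_i]$ is a sum of $a_i$ copies of $E[BZ_i]$ and $b_i$ copies of $E$, as an $E[BZ_i]$-module. Expand the tensor product, and let $J$ record the factors in which a copy of $E$ is chosen. This gives an equivalence of $E[BA]$-modules
\[
\bigotimes_iE[BG_i]\simeq\bigoplus_J\big(E[BA]\otimes_{E[BA_J]}E\big)^{\oplus c_J}.
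\]

In (\ref{basechange}), a summand indexed by $J$ contributes
\[
E[BZ]\otimes_{E[BA_J]}E\simeq E[S_J],
\]
where $S_J$ is the homotopy orbit space of $BA_J$ acting on $BZ$ through $\phi_J$. The space $S_J$ is a topological abelian group. Its only nonzero homotopy groups are $\pi_1=\coker\phi_J$ and $\pi_2=\ker\phi_J$. So it is the product of the two Eilenberg--Mac Lane spaces in the statement.

The group $\ker\phi_J$ is elementary abelian. The remaining assertions now follow from (F1)--(F4) and the K\"unneth theorem.
\end{proof}

\section{Constant loops in products of Heisenberg groups}\label{sheis}

In Section \ref{sX} we apply Theorem \ref{cpthm} to copies of $H$. In Section \ref{sY} we single out one such product $Y$ and a subgroup $Y_0$ of index $p$. In Section \ref{sfib} we study fibred products with $Y$.

\subsection{The groups $X(w)$}\label{sX}

\begin{definition}[$X(w)$]
Let $w=(w_i)_{i\in I}$ be a finite family of vectors in a finite-dimensional $\F_p$-vector space $Z$. The group $X(w)$ is the set $\F_p^I\times\F_p^I\times Z$ with the multiplication
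\[
(x,y,z)(x',y',z')=\Big(x+x',\ y+y',\ z+z'+\sum_{i\in I}x_iy_i'w_i\Big).
\]
\end{definition}

The subgroup $Z$ is central, and commutators are given by
\begin{equation}\label{comm}
[(x,y,z),(x',y',z')]=\sum_{i\in I}(x_iy_i'-x_i'y_i)\,w_i\in Z.
\end{equation}
In particular, the elements of the form $(0,b,0)$ commute with one another. The centralizer of $(0,b,0)$ is defined by the linear equation
\begin{equation}\label{cent}
\sum_{i\in I}x_ib_iw_i=0.
\end{equation}

\begin{proposition}\label{Xgood}
Every group $X(w)$ is good at height two.
\end{proposition}

\begin{proof}
The map $H^I\times Z\to X(w)$ sending $((x_i,y_i,z_i)_i,z)$ to $(x,y,z+\sum_iz_iw_i)$ is a surjective homomorphism. It identifies $X(w)$ with $G_\phi$, where every $G_i$ is $H$ and $\phi((z_i)_i)=\sum_iz_iw_i$. Apply Theorem \ref{cpthm} and Example \ref{heis}.
\end{proof}

\begin{example}
Take $Z=\F_p$ and $w=(1,1)$. Then $X(w)$ is extraspecial of order $p^5$, and Theorem \ref{cpthm} gives the dimension
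\[
p^4\cdot p^2+2p^2(p^3-p)+p(p^3-p)^2=p^7+p^6-p^3.
\]
For $p=2$ this is $184$, the number of conjugacy classes of commuting pairs in $X(w)$, as (F3) requires.
\end{example}

\subsection{The groups $Y$ and $Y_0$}\label{sY}

From now on $Z=\F_p^3$. Let $P\subset Z$ consist of one nonzero vector from each line.

\begin{definition}[$Y$ and $Y_0$]
Let $Y=X(w)$, where $I=P$ and $w_v=v$. Define a surjective homomorphism
\[
\chi:Y\longrightarrow\F_p,\qquad\chi(x,y,z)=\sum_{v\in P}x_v,
\]
and let $Y_0=\ker\chi$.
\end{definition}

The subgroup $Y_0$ contains the centralizer of a commuting triple, but not the centralizer of any pair.

\begin{lemma}\label{pairs}
(i) For all $g_1,g_2\in Y$, the centralizer $C_Y(g_1,g_2)$ is not contained in $Y_0$.

(ii) There are commuting elements $h_1,h_2,h_3\in Y_0$ with $C_Y(h_1,h_2,h_3)\subseteq Y_0$.
\end{lemma}

\begin{proof}
(i) By (\ref{comm}), the map $g\mapsto([g,g_1],[g,g_2])$ induces a linear map $Y/Z\to Z\oplus Z$ with kernel $C_Y(g_1,g_2)/Z$. Suppose that $\chi$ vanishes on this kernel. Then there are linear forms $\zeta_1,\zeta_2$ on $Z$ such that
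\[
\chi(g)=\zeta_1([g,g_1])+\zeta_2([g,g_2])\quad\text{for all }g\in Y.
\]
Since $Z$ has dimension three, some $v\in P$ satisfies $\zeta_1(v)=\zeta_2(v)=0$. Let $g$ be the element with $x_v=1$ and all other coordinates zero. By (\ref{comm}), both commutators are multiples of $v$, so the right side is $0$. But $\chi(g)=1$, a contradiction.

(ii) For each $v=(v_1,v_2,v_3)\in P$, choose scalars $b^1_v,b^2_v,b^3_v$ with $\sum_jb^j_vv_j=1$. Put $h_j=(0,b^j,0)$. These elements commute and lie in $Y_0$.

Suppose that $(x,y,z)$ centralizes them. By (\ref{cent}), $\sum_vx_vb^j_v\,v=0$ for each $j$. Take the $j$-th coordinate of the $j$-th equation and sum over $j$. The result is $\sum_vx_v=0$.
\end{proof}

Next we find $Y_0$ among the iterated constant loops of a larger product of Heisenberg groups.

\begin{definition}[$X$]
Let $Z'=Z\oplus\F_pe$ and $I'=P\times\{1,2,3\}$. Let $X=X(w')$, where
\[
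w'_{v,1}=v,\qquad w'_{v,2}=e,\qquad w'_{v,3}=-v-e.
\]
\end{definition}

\begin{lemma}\label{retract}
The group $Y_0$ is a retract of the centralizer of a commuting family of elements of $X$.
\end{lemma}

\begin{proof}
For $v\in P$, let $g_v=(0,b,0)$, where $b$ is $1$ at the three indices $(v,1),(v,2),(v,3)$ and is $0$ elsewhere. By (\ref{cent}), an element $(x,y,z)$ commutes with $g_v$ if and only if
\[
x_{v,1}\,v+x_{v,2}\,e-x_{v,3}\,(v+e)=0.
\]
This says that $x_{v,1}=x_{v,2}=x_{v,3}$.

Let $g_0=(0,b,0)$, where $b$ is $1$ at all the indices $(v,2)$ and is $0$ elsewhere. Then $(x,y,z)$ commutes with $g_0$ if and only if $\sum_vx_{v,2}=0$.

Let $B$ be the centralizer of $g_0$ and all the $g_v$. For an element of $B$, write $x_v$ for the common value of the $x_{v,i}$, so that $\sum_vx_v=0$. On $B$, the last term in the multiplication of $X$ is
\begin{equation}\label{cocycle}
\sum_vx_v(y'_{v,1}-y'_{v,3})\,v+\sum_vx_v(y'_{v,2}-y'_{v,3})\,e.
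\end{equation}

Let $\pi:Z'\to Z$ be the projection. Define
\[
r:B\longrightarrow Y_0,\qquad r(x,y,z)=\big((x_v)_v,\ (y_{v,1}-y_{v,3})_v,\ \pi(z)\big).
\]
Define $s:Y_0\to B$ by sending $(x,y,z)$ to the element with coordinates
\[
x_{v,1}=x_{v,2}=x_{v,3}=x_v,\qquad y_{v,1}=y_v,\qquad y_{v,2}=y_{v,3}=0,
\]
and central coordinate $z$. By (\ref{cocycle}), $r$ and $s$ are homomorphisms, and $r\circ s$ is the identity.
\end{proof}

\subsection{Fibred products with $Y$}\label{sfib}

Let $\Gamma$ be a finite $p$-group, and let $\theta:\Gamma\to\F_p$ be a surjective homomorphism with kernel $\Gamma_0$. Define
\[
Y\times_{\F_p}\Gamma=\{(g,\gamma)\in Y\times\Gamma\mid\chi(g)=\theta(\gamma)\}.
\]

\begin{proposition}\label{fibred}
(i) If $Y_0$ and $\Gamma$ are good at height two, then so is $Y\times_{\F_p}\Gamma$.

(ii) The group $\Gamma_0$ is a direct factor of the centralizer of a commuting triple in $Y\times_{\F_p}\Gamma$.
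\end{proposition}

\begin{proof}
(i) Let $g_1,g_2$ be a commuting pair in $Y_0$. Since $Y_0$ has index $p$, Lemma \ref{pairs}(i) gives $Y=Y_0\cdot C_Y(g_1,g_2)$. So conjugation by $Y$ fixes every conjugacy class of commuting pairs in $Y_0$. By (F3), the group $Y/Y_0\cong C_p$ acts trivially on $E^*(BY_0)$.

Consider the Serre spectral sequence
\[
H^s(C_p;E^t(BY_0))\Longrightarrow E^{s+t}(BY).
\]
The coefficients are even and torsion-free, and the action is trivial. So the $E_2$-term vanishes unless $s$ and $t$ are both even. The spectral sequence collapses, and the restriction $E^0(BY)\to E^0(BY_0)$ is surjective.

Choose classes in $E^0(BY)$ that restrict to an $E_0$-basis of $E^0(BY_0)$, and pull them back to $B(Y\times_{\F_p}\Gamma)$. They restrict to a basis on the fibre of
\[
BY_0\longrightarrow B(Y\times_{\F_p}\Gamma)\longrightarrow B\Gamma.
\]
By the Leray--Hirsch theorem they form a basis of $E^*(B(Y\times_{\F_p}\Gamma))$ over $E^*(B\Gamma)$. Hence this module is finitely generated, free and even over $E^*$, and (F1) applies.

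(ii) Let $h_1,h_2,h_3$ be as in Lemma \ref{pairs}(ii). The elements $(h_j,1)$ lie in $Y\times_{\F_p}\Gamma$ and commute. If $(g,\gamma)$ centralizes them, then $g\in Y_0$, and so $\gamma\in\Gamma_0$. Their centralizer is therefore $C_Y(h_1,h_2,h_3)\times\Gamma_0$.
\end{proof}

\section{Dependence on the height}\label{smain}

We now prove Theorems \ref{introcent} and \ref{intromain}. Both follow from Theorem \ref{main}.

\subsection{Background}

Goodness does not pass to subgroups, because every $p$-group embeds in a good one. We need this in the following form.

\begin{lemma}\label{pair}
Suppose that some finite $p$-group is not good at height two. Then there is a finite $p$-group $\Gamma$ that is good at height two, with a normal subgroup $\Gamma_0$ of index $p$ that is not.
\end{lemma}

\begin{proof}
Let $U$ be a $p$-group that is not good at height two. By Cayley's theorem, $U$ lies in a Sylow $p$-subgroup $W$ of a symmetric group, and $W$ is good by (F2). There is a chain of subgroups from $W$ down to $U$ in which each is normal of index $p$ in the one before. Let $\Ga​m​ma_0$ be the first member of the chain that is not good at height two, and let $\Gamma$ be the member before it.
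\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $p$ be a prime such that some finite $p$-group is not good at height two. Then there are a finite $p$-group $G$ and an element $g\in G$ with the following properties.

(i) $G$ is good at height two, and $C_G(g)$ is not.

(ii) $K(n)^{odd}(BG)=0$ for $n=1,2$, and $K(n)^{odd}(BG)\neq0$ for every $n\geq3$.
\end{theorem}

\begin{proof}
By Lemma \ref{first}, it is enough to find a $p$-group that is good at height two and in which the centralizer of some commuting family has a retract that is not. We consider two cases.

\medskip
\textbf{Case I:} $Y_0$ is not good at height two.

By Proposition \ref{Xgood}, the group $X$ is good at height two. By Lemma \ref{retract}, $Y_0$ is a retract of the centralizer of a commuting family in $X$. So Lemma \ref{first} applies to $X$.

\medskip
\textbf{Case II:} $Y_0$ is good at height two.

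Take $\Gamma_0\subset\Gamma$ as in Lemma \ref{pair}, and choose an isomorphism $\Gamma/\Gamma_0\cong\F_p$. By Proposition \ref{fibred}(i), the group $Y\times_{\F_p}\Gamma$ is good at height two. By Proposition \ref{fibred}(ii), $\Gamma_0$ is a retract of the centralizer of a commuting triple in it. So Lemma \ref{first} applies to $Y\times_{\F_p}\Gamma$.
\end{proof}

Theorem \ref{introcent} is the contrapositive of Theorem \ref{main}(i). By (F5), every odd prime satisfies the hypothesis of Theorem \ref{main}, and this proves Theorem \ref{intromain}. The assumption that $p$ is odd enters only through (F5).

\begin{remark}
For the group $G$ of Theorem \ref{main}, the module $E_2^*(BG)$ is free and even. By Proposition 3.22, \cite{BS17}, the $p$-complete Brown--Peterson cohomology of $BG$ is nevertheless not both even and Landweber flat. So the conclusion of \cite{RWY} cannot be drawn from a computation at height two.
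\end{remark}

\begin{remark}
For odd $p$, the set of heights at which a finite $p$-group is good can thus be $\{1\}$, $\{1,2\}$, or the set of all positive integers. We do not know whether $\{1,\dots,n\}$ occurs for any $n\geq3$. Our argument does not apply there, since Lemma \ref{ring} is special to height two.
\end{remark}

\end{document}
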